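\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\pr}[2]{\noindent{\em Proof of #1~\ref{#2}.} }

\title{On $p$-Adic Convergence of Perturbative Invariants\\
at Primes Dividing the Order of Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawrence's conjecture, now a theorem, says that the Ohtsuki series of a
rational homology sphere $M$ converges $p$-adically to its $SO(3)$
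Witten-Reshetikhin-Turaev invariant, provided that $p$ does not divide
$|H_1(M,\Z)|$. We treat the excluded odd primes. If the $p$-part of $H_1$ is
cyclic of order $b$, then the series, multiplied by $q-1$, converges after a
re-expansion in powers of $q^{1/b}-1$, and we find all $p$-adic congruences
that its coefficients satisfy. If $b=p$, then the average of its sums over the
branches of $q^{1/p}$ gives the quantum invariant. It follows that for
squarefree $|H_1|$ the Ohtsuki series determines the $SO(3)$ invariants at all
roots of unity of odd order. The hypotheses cannot be dropped. In particular,
the series of a Seifert rational homology sphere has a convergent re-expansion
if and only if the $p$-part of $H_1$ is cyclic.
\end{abstract}

\section{Introduction}
\label{s1}

Let $M$ be a rational homology sphere (RHS) and put $d=|H_1(M,\Z)|$. For a root
of unity $\zeta$ of odd order $r>1$, let $\tau_M(\zeta)$ be the $SO(3)$
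Witten-Reshetikhin-Turaev (WRT) invariant of~\cite{KM}, normalized by
$\tau_{S^3}=1$. T.~Ohtsuki~\cite{Oh} extracted from these numbers a formal
series with rational coefficients
\[
Z_M=\sum_{n\geq0}\lambda_n(M)\,h^n,\qquad \lambda_0=1,\qquad q=1+h=e^\hbar .
\]
R.~Lawrence~\cite{Lw} conjectured that the WRT invariant is the $p$-adic sum of
this series. L.~Rozansky~\cite{Ro1} proved this for Seifert manifolds and,
conditionally, for surgeries on knots. As in~\cite{Ro1}, we call the prime $K$
and speak of $K$-adic numbers. We write $R=\Z_K[[h]]$, and $\leg{\cdot}{r}$ is
the Jacobi symbol. The conjecture is now known in the following form.

\begin{theorem}[Rozansky~\cite{Ro2}, Habiro~\cite{Ha}, Le~\cite{Le}]
\label{t0}
Let $K$ be an odd prime which does not divide $d$. Then $Z_M\in R$, and at a
root of unity $\zeta$ of order $r=K^s$ the series converges $K$-adically to
$\leg{d}{r}d\,\tau_M(\zeta)$.
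\end{theorem}

T.~Le also showed that $Z_M$ determines $\tau_M(\zeta)$ whenever $r$ is prime to
$d$. A.~Beliakova, I.~B\"uhler and Le~\cite{BBL} collected the invariants at all
odd $r$ into a unified invariant $I_M$. They invert $d$, so their ring splits
into a product, and the roots with $\gcd(r,d)>1$ belong to other factors than
the Ohtsuki series does. They asked whether the Le-Murakami-Ohtsuki (LMO)
invariant, which contains $Z_M$, determines $I_M$. The question is raised again
in~\cite{HL}.

This paper is about the primes which divide $d$. For such a prime $Z_M$ diverges
at $h=\zeta-1$ already when $M$ is a lens space. We will show that the
divergence can be removed by a change of variable, and we will determine how far
this works.

For an odd $r>1$ let $H_r\subset H_1(M,\Z)$ consist of the elements whose order
divides a power of $r$. Suppose that $H_r$ is cyclic. We denote its order by $b$
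and the self-linking number of a generator by $-u/b$, where $u>0$ is chosen
prime to $r$. Our sign convention is that the meridian of a knot has
self-linking $-1/B$ after a $B$-surgery. Put
\[
\Phi_M=\frac{h\,Z_M}{b},\qquad t=q^{1/b},\qquad
C=\{-uy^2/b \bmod 1:\ y\in\Z\}\subset[0,1).
\]
Thus $C$ is the set of self-linking numbers in $H_r$. A power $q^c$ means the
binomial series $(1+h)^c$.

\begin{theorem}
\label{t1}
Let $K$ be an odd prime such that $H_K$ is cyclic. Then there are unique series
$\Phi_c$ such that
\begin{equation}
\Phi_M=\sum_{c\in C}\Phi_c\,q^c,\qquad \Phi_c\in R .
\label{e:dec}
\end{equation}
In particular $\Phi_M\in\Z_K[[t-1]]$, so $\Phi_M$ converges in the whole disc
$|t-1|_K<1$.
\end{theorem}

The hypothesis holds at every odd prime for every RHS constructed by a surgery
on a knot in an integer homology sphere.

If $b=K$ and $\zeta$ has order $K^s$, then $\Phi_M$ has $K$ sums at $q=\zeta$,
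one for each value of $t$. We will see that the WRT invariant is given by their
average
\begin{equation}
\Phi_0(\zeta)=\frac1K\sum_{t^K=\zeta}\Phi_M(t).
\label{e:av}
\end{equation}
To reach roots of unity of composite order we use one prime after another. Let
$\eta$ be a root of unity of order prime to $K$ and let
$\Psi\in\Q(\eta)[[\hbar]]$. We regard $\Psi$ as an expansion at
$q=\eta e^\hbar$. Let $b_K$ be the largest power of $K$ dividing $d$, and let
$\hat\Psi(t)=\Psi(b_K\log t)$, which is a series in $t-1$. If its coefficients
are $K$-adic integers, then for a root of unity $\zeta_K$ of $K$-power order we
define
\begin{equation}
(\Sigma_K\Psi)(\hbar)=\frac1{b_K}\sum_{\xi^{b_K}=\zeta_K}
\hat\Psi\bigl(\xi\,e^{\hbar/b_K}\bigr).
\label{e:step}
\end{equation}
Every coefficient of this series in $\hbar$ is a convergent $K$-adic sum. We
regard the result as an expansion at $q=\eta\zeta_Ke^\hbar$. Finally, put
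$g_a=\sum_{n\bmod r}\zeta^{an^2}$.

\begin{theorem}
\label{t2}
Let $\zeta$ have odd order $r>1$, and write $\zeta=\prod_{K|r}\zeta_K$ with
$\zeta_K$ of $K$-power order. Assume that
\begin{equation}
K^2\nmid d\quad\text{for every prime }K\,|\,r ,
\label{e:hyp}
\end{equation}
so that $b=\gcd(r,d)$. Start from $\Phi_M$ at $\eta=1$ and apply $\Sigma_K$ once
for each prime $K\,|\,r$, in any order. Then every step is defined and yields a
series over $\Q(\zeta)$, which does not depend on the $K$-adic embedding of this
field. The constant term $\Psi_\zeta(0)$ of the last series satisfies
\begin{equation}
\tau_M(\zeta)=\leg{d/b}{r}\leg{u}{b}\,\frac{g_b}{g_1}\,\frac bd\;
\frac{\Psi_\zeta(0)}{\zeta-1}.
\label{e:main}
\end{equation}
\end{theorem}

For $b=1$ and $r=K^s$ this is Theorem~\ref{t0}. For $b=K$ and $r=K^s$ the number
$\Psi_\zeta(0)$ is the average~(\ref{e:av}). The theorem answers the question
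of~\cite{BBL} for squarefree $d$.

\begin{corollary}
\label{c1}
Let $M$ and $M'$ be RHS with $Z_M=Z_{M'}$. If both have first homology of
squarefree order, then their linking forms are isomorphic and
$\tau_M(\zeta)=\tau_{M'}(\zeta)$ at all roots of unity of odd order. Hence
$I_M=I_{M'}$. If both have first homology of the same arbitrary order $d$, then
$\tau_M(\zeta)=\tau_{M'}(\zeta)$ whenever~(\ref{e:hyp}) holds.
\end{corollary}

The next two theorems describe the limits of these results. The first one says
that~(\ref{e:dec}) is the strongest possible $K$-adic integrality statement.

\begin{theorem}
\label{t3}
Fix an odd prime $K$ and a linking form for which $H_K$ is cyclic of order
$b>1$. Let $Z=1+\sum_{n\geq1}z_nh^n\in\Q_K[[h]]$ be any series such that $hZ/b$
has the form~(\ref{e:dec}). If $b=3$, assume also that the right-hand side
of~(\ref{e:main}), with $\Psi_\zeta(0)=\Phi_0(\zeta)$, equals $1$ at $r=3$. Then
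for every $N$ there is a RHS $M$ with the given linking form such that
\[
\lambda_n(M)-z_n\in K^N\Z_K\qquad\text{for all } n\leq N .
\]
\end{theorem}

The extra condition at $b=3$ is necessary, because $\tau_M=1$ at $r=3$ for every
$M$.

\begin{theorem}
\label{t4}
(a) Let $X$ be a Seifert RHS fibered over $S^2$ and let $K$ be an odd prime.
There exists a power $b'$ of $K$ for which $hZ_X$, re-expanded in $q^{1/b'}-1$,
converges in the open unit disc if and only if $H_K$ is cyclic.

\noindent
(b) Suppose that~(\ref{e:hyp}) fails at a prime $K\geq5$. Then there are two RHS
with first homology of order $d$, isomorphic linking forms and equal Ohtsuki
series, whose WRT invariants at $\zeta$ are different.
\end{theorem}

Our proofs start from K.~Habiro's cyclotomic expansion of the colored Jones
polynomial~\cite{Ha} and from the Laplace transform method of Beliakova,
C.~Blanchet and Le~\cite{BBlL}, as developed in~\cite{Le},\cite{BL},\cite{BBL}.
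Fractional powers of $q$ and the truncated transform~(\ref{e:trunc}) both come
from those papers. The new point is that when $H_K$ is cyclic the whole
calculation can be done without inverting $K$. The truncation then becomes an
average over the branches of $q^{1/K}$, and this average can be computed from
$Z_M$ alone.

Section~\ref{s2} contains the surgery formula. In Section~\ref{s3} we prove
Theorems~\ref{t1} and~\ref{t2}, and also a summation formula which is valid for
cyclic $H_K$ of any order. Theorem~\ref{t3} is proved in Section~\ref{s4} and
Theorem~\ref{t4} in Section~\ref{s5}. Section~\ref{s6} gives a numerical example
and Section~\ref{s7} lists what remains open.

\section{A Surgery Formula}
\label{s2}

We use the colored Jones polynomial for which the unknot of color $n$ has the
value $[n]=(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$ and a unit of framing gives
the factor $q^{(n^2-1)/4}$. The variable $x$ will stand for $q^n$. Put
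\[
z=x-2+x^{-1},\qquad \sigma_k=\prod_{i=1}^k(x+x^{-1}-q^i-q^{-i}),\qquad
P_k=z\sigma_k,
\]
\[
D_k=\frac{(1-q^{k+1})\cdots(1-q^{2k+1})}{1-q}.
\]
The Laplace transform $\cL_B$ is linear over the functions of $q$ and is defined
by
\[
\cL_B(x^a)=q^{-a^2/B}.
\]
If $\eta$ is a root of unity of order $n$ and the denominator of $c\in\Q$ is
prime to $n$, then $\eta^c$ is defined by reducing $c$ modulo $n$. At
$q=\eta e^\hbar$ we set $q^c=\eta^ce^{c\hbar}$.

Divisibility results of the following kind appear in~\cite{Le},\cite{BBL}
and~\cite{BCL}. The version that we need has a short proof.

\begin{lemma}
\label{l:div}
Let $\eta$ have order $n$, let $q=\eta e^\hbar$ and let
$m=\lfloor(2k+1)/n\rfloor$.

\noindent
(a) $P_k$ belongs to the ideal $(x^n-1,\,q-\eta)^m$ of
$\Z[\eta][q^{\pm1},x^{\pm1}]$.

\noindent
(b) $(1-q)D_k$ vanishes at $\eta$ to order exactly $\lceil m/2\rceil$. In
particular, $D_k$ divides $D_{k'}$ for $k\leq k'$.

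\noindent
(c) Let $\Lambda$ be linear over the series in $\hbar$ and let
$\Lambda(x^a)=\theta(a)e^{c\hbar a^2}$, where $\theta$ has period $n$. Then
$\Lambda(P_k)$ is divisible by $\hbar^{\lceil m/2\rceil}$.
\end{lemma}

\pr{Lemma}{l:div}
We have $P_k=(1-x^{-1})x^{-k}\prod_{i=-k}^k(x-q^i)$. The product of any $n$
consecutive factors $x-q^i$ is congruent to $x^n-1$ modulo $q-\eta$. This
gives~(a). The order in~(b) is $m-\lfloor k/n\rfloor$, and
$\lfloor k/n\rfloor=\lfloor m/2\rfloor$.

For~(c), observe that $\Lambda(x^a(x^n-1)^j)$ is $\theta(a)$ times the $j$-th
finite difference of the function $s\mapsto e^{c\hbar(a+ns)^2}$. The coefficient
of $\hbar^i$ in this function is a polynomial in $s$ of degree at most $2i$, so
the difference has order at least $\lceil j/2\rceil$. Now use~(a) and the
inequality $m-j+\lceil j/2\rceil\geq\lceil m/2\rceil$ for $j\le m$. $\Box$

For an integer $N$ prime to $r$, let $\cA$ be the ring of quotients $f(w)/g(w)$,
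where $w=q^{1/N}$, $f,g\in\Z[w]$, and the algebraic integer $g(\xi)$ is prime to
$r$ whenever $\xi^r=1$. The elements of $\cA$ can be expanded at
$q=\eta e^\hbar$ for every $\eta$ with $\eta^r=1$. If $n$ has a prime factor
which does not divide $r$, then the $n$-th cyclotomic polynomial of $w$ is a
unit of $\cA$.

\begin{lemma}
\label{l:surg}
Let $r>1$ be odd, let $H_r$ be cyclic and put $B=bu$. There exist $N$, $m$ and
elements $f_k\in\cA$, indexed by $k=(k_0,\dots,k_m)\in\Z_{\geq0}^{m+1}$, with
\begin{equation}
f_k\in \frac{D_{\max k}}{D_{k_0}}\,\cA ,
\label{e:fk}
\end{equation}
such that the formal sum $F(x,q)=\sum_kf_kP_{k_0}$ satisfies
\begin{align}
\Phi_M&=\cL_B(F),
\label{e:ZF}\\
\tau_M(\zeta)&=\leg{ud/b}{r}\frac{b}{d\,g_1\,(\zeta-1)}
\sum_{n\bmod r}\zeta^{Bn^2/4}F(\zeta^n,\zeta)
\label{e:tF}
\end{align}
for all $\zeta$ of order $r$. Both formulas are applied term by term. The first
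sum converges in $\Q[[\hbar]]$ and the second has finitely many nonzero terms.
\end{lemma}

\pr{Lemma}{l:surg}
We use two facts about linking forms, which make up Ohtsuki's diagonalization
trick (\cite{Oh}, see also~\cite[Proposition 3.2]{Le}). Any linking form can be
presented by a diagonal matrix after adding the forms of lens spaces whose
orders involve no new primes. A RHS whose linking form is presented by a
diagonal matrix is a surgery on a link with that linking matrix, stabilized by
diagonal entries $\pm1$.

The form of $M$ is $(-u/b)\oplus\ell$, where the order of $\ell$ is prime to
$r$. Apply the first fact to $\ell$, and note that
$(-u/b)\oplus(-b/u)\cong(-1/B)$. We obtain a connected sum $M'$ of lens spaces
of orders prime to $r$ such that $M\#M'$ is a surgery on an algebraically split
link with framings $b_0=B,b_1,\dots,b_m$, where $b_1,\dots,b_m$ are prime to
$r$. Let $L$ be this link with zero framings, and let $M''$ be the surgery on
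the unlink with framings $b_1,\dots,b_m$. Take
$N=4\,|b_1\cdots b_m|\,|H_1(M',\Z)|$.

Habiro's theorem (\cite[Theorem 8.2]{Ha}, see also~\cite{BBL}) states that
\begin{equation}
\frac{J_L(n_0,\dots,n_m)}{[n_0]\cdots[n_m]}
=\sum_kc_k\prod_{i=0}^m\frac{\sigma_{k_i}(q^{n_i})}{D_{k_i}},
\qquad c_k\in D_{\max k}\,\Z[q^{\pm1}],\quad c_0=1 .
\label{e:hab}
\end{equation}
The Ohtsuki series is obtained from it by the Laplace
transform~\cite{Le},\cite{BBL}. If $U_B$ is the $B$-surgery on the unknot, then
\begin{equation}
Z_MZ_{M'}=Z_{U_B}Z_{M''}\sum_kc_k\prod_{i=0}^mQ_{i,k_i},\qquad
Q_{i,j}=\frac{\cL_{b_i}(P_j)}{D_j\,\cL_{b_i}(z)} .
\label{e:oht}
\end{equation}
This sum converges in $\Q[[\hbar]]$ by Lemma~\ref{l:div} with $\eta=1$. The same
papers give the invariants of the lens space $U_{p/a}$, $p>0$:
\begin{equation}
Z_{U_{p/a}}=p\,q^{-3s(a,p)}\frac{q^{1/2p}-q^{-1/2p}}{q^{1/2}-q^{-1/2}},\qquad
\tau_{U_{p/a}}(\zeta)=\leg pr\frac{Z_{U_{p/a}}(\zeta)}{p}
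\quad\text{if }\gcd(p,r)=1 .
\label{e:lens}
\end{equation}
Here $s(a,p)$ is the Dedekind sum, and $6p\,s(a,p)\in\Z$. Hence $Z_{M'}$ and
$Z_{M''}$ are units of $\cA$, and
$Z_{U_B}=B\,q^{(1-B)/4}\cL_B(z)/(2q^{-1}-2)$.

We claim that $Q_{i,j}\in\cA$ for $i\geq1$. The element
$\cL_{b_i}(z)=2(q^{-1/b_i}-1)$ is a unit of $\cA$ times $1-q$. The polynomial
$(1-q)D_j$ is, up to sign, a product of cyclotomic polynomials of $w$. Those
whose index is not prime to $N$ are units. By Lemma~\ref{l:div}(b,c), the others
divide $\cL_{b_i}(P_j)\in\Z[w^{\pm1}]$ with at least the same multiplicities.
This proves the claim. Now put
\begin{equation}
f_k=-\frac u2\,q^{(5-B)/4}\,\frac{Z_{M''}}{Z_{M'}}\,
\frac{c_k}{D_{k_0}}\prod_{i=1}^mQ_{i,k_i}.
\label{e:deff}
\end{equation}
Then~(\ref{e:fk}) holds, and~(\ref{e:ZF}) is a restatement of~(\ref{e:oht}).

The invariant $\tau_{M\#M'}(\zeta)$ is the sum of
$J_L(n)\prod_i[n_i]\zeta^{b_i(n_i^2-1)/4}$ over odd $n_i$ between $0$ and $2r$,
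divided by the same sum for the unlink with framings ${\rm sign}\,b_i$. These
$n_i$ run over all residues modulo $r$. Substitute~(\ref{e:hab}). For integer
$n$, the function $[n]^2\sigma_j(q^n)/D_j$ is a Laurent polynomial, since a
product of $2j+1$ consecutive factors $1-q^i$ is divisible by
$(1-q)\cdots(1-q^{2j+1})$. So the terms with $2\max k+1\geq r$ vanish at
$\zeta$, because $c_k$ does. They also vanish in~(\ref{e:tF}): either
$2k_0+1\geq r$ and $P_{k_0}(\zeta^n)=0$, or $f_k(\zeta)=0$ by~(\ref{e:fk}).

In the remaining terms no $D_{k_i}$ vanishes at $\zeta$. For $i\geq1$,
completing the square turns the sum over $n_i$ into a Gauss sum times
$\cL_{b_i}$. Therefore
\[
\tau_M\tau_{M'}=\tau_{M''}\,
\frac{\sum_{n\bmod r}\zeta^{B(n^2-1)/4}\sum_k
c_k\,D_{k_0}^{-1}P_{k_0}(\zeta^n)\prod_{i\geq1}Q_{i,k_i}}
{2\,\zeta^{-1/4}g_1\,(\zeta^{-1}-1)}\qquad\text{at } q=\zeta .
\]
Since $|H_1(M'',\Z)|/|H_1(M',\Z)|=d/B$, eq.~(\ref{e:lens}) shows that
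$\tau_{M''}/\tau_{M'}$ is the value of $\leg{ud/b}{r}(B/d)Z_{M''}/Z_{M'}$ at
$\zeta$. This gives~(\ref{e:tF}). $\Box$

\section{$K$-Adic Summation}
\label{s3}

Fix a prime $K\,|\,r$ and an $r$-th root of unity $\eta$ whose order $n$ is
prime to $K$. Let $O$ be the ring of integers of a finite extension of $\Q_K$
which contains $\eta$, and let $\fm$ be the maximal ideal of $O[[t-1]]$. The
substitution
\begin{equation}
q^{1/N}=\eta^{1/N}t^{b_K/N},\qquad q=\eta\,t^{b_K},
\label{e:sub}
\end{equation}
maps $\cA$ to $O[[t-1]]$, because the constant terms of the allowed denominators
are units.

\begin{lemma}
\label{l:cont}
Let $\Lambda:O[[t-1]][x^{\pm1}]\to O[[t-1]]$ be linear over $O[[t-1]]$. Suppose
that for every $j$ the function $a\mapsto\Lambda(x^a)\bmod\fm^j$ has a period of
the form $nK^i$. Then $\Lambda$ is continuous in the $(\fm,x^n-1)$-adic
topology. The terms of $F$ tend to zero in this topology, so the sum
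$\Lambda(F)$ converges in $O[[t-1]]$.
\end{lemma}

\pr{Lemma}{l:cont}
The map $\Lambda$ sends the ideal $(\fm^j,x^{nK^i}-1)$ into $\fm^j$. This ideal
contains a power of $(\fm,x^n-1)$, since $(x^n-1)^{K^i}\equiv x^{nK^i}-1$ modulo
$K$. So $\Lambda$ is continuous. If $k_0$ is large, then $P_{k_0}$ is small by
Lemma~\ref{l:div}(a). If $k_0$ is bounded and $\max k$ is large, then $f_k$ is
divisible by a large power of $q-\eta$, by~(\ref{e:fk}) and
Lemma~\ref{l:div}(b). $\Box$

The Taylor coefficients of an element of $O[[t-1]]$ at a point of the open unit
disc depend continuously on that element. So if a sum converges in $O[[t-1]]$,
and the Taylor expansions of its terms at such a point have a formal sum, then
the two sums agree. We will use this without further comment.

\pr{Theorem}{t1}
By Weierstrass division, $\Z_K[[t-1]]$ is a free module over
$R=\Z_K[[t^b-1]]$ with the basis $1,t,\dots,t^{b-1}$. Hence
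\[
\cM=\bigoplus_{c\in C}R\,q^c
\]
is a closed submodule, and the decomposition~(\ref{e:dec}) is unique. Apply
Lemma~\ref{l:surg} with $r=K$, and Lemma~\ref{l:cont} with $\eta=1$ and
$\Lambda(x^a)=\cL_B(x^a)=t^{-a^2/u}$. The exponent $-a^2/B=-u(a/u)^2/b$ is
congruent modulo $\Z_K$ to an element of $C$. So every term of $\cL_B(F)$ lies
in $\cM$, and so does the sum $\Phi_M$. $\Box$

\pr{Theorem}{t2}
Let $\eta$ be the product of some of the $\zeta_K$. Let $n$ be its order and put
$\beta=\gcd(n,b)$. At $q=\eta e^\hbar$ define
\begin{equation}
\cL^\eta(x^a)=
\begin{cases}q^{-a^2/B}&\text{if }\beta\,|\,a,\\ 0&\text{otherwise.}\end{cases}
\label{e:trunc}
\end{equation}
This makes sense: $b$ is squarefree, so the denominator of $a/B$ is prime to $n$
when $\beta\,|\,a$. The same is true of $(2a+n)/B$, and therefore
$\eta^{-a^2/B}$ does not change under $a\mapsto a+n$. Thus
Lemma~\ref{l:div}(c) applies. Together with~(\ref{e:fk}) it shows that
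$f_k\cL^\eta(P_{k_0})$ is divisible by $D_{\max k}$ in $\Q(\eta)[[\hbar]]$.
Hence the sum
\[
\Psi_\eta=\cL^\eta(F)\in\Q(\eta)[[\hbar]]
\]
converges formally. By~(\ref{e:ZF}) we have $\Psi_1=\Phi_M$. We claim that
\begin{equation}
\Sigma_K\Psi_\eta=\Psi_{\eta\zeta_K}\qquad\text{for } K\,|\,r,\ K\nmid n .
\label{e:claim}
\end{equation}

Here $b_K$ is $1$ or $K$. Under~(\ref{e:sub}) the transform $\cL^\eta$ sends
$x^a$ to $\eta^{-a^2/B}t^{-b_Ka^2/B}$ if $\beta\,|\,a$, and to zero otherwise.
Since $b_K/B$ is a unit of $\Z_K$, Lemma~\ref{l:cont} applies. It follows that
$\hat\Psi_\eta\in O[[t-1]]$, and that~(\ref{e:step}) may be calculated term by
term.

Substitute $t=\xi e^{\hbar/b_K}$ with $\xi^{b_K}=\zeta_K$. Then $q^{1/N}$
becomes $(\eta\zeta_K)^{1/N}e^{\hbar/N}$ for every choice of $\xi$. So $f_k$ and
the coefficients of $P_{k_0}$ turn into their expansions at $\eta\zeta_K$. The
average of $\xi^{-b_Ka^2/B}$ over $\xi$ equals $\zeta_K^{-a^2/B}$ if
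$b_K\,|\,a$, and it is zero otherwise. Thus the average turns $\cL^\eta$ into
$\cL^{\eta\zeta_K}$, which proves~(\ref{e:claim}). After the last step we arrive
at $\Psi_\zeta=\cL^\zeta(F)$.

It remains to evaluate~(\ref{e:tF}). We have
\[
\sum_{n\bmod r}\zeta^{Bn^2/4+an}=g_B\,\cL^\zeta(x^a)\big|_{\hbar=0}.
\]
For $b\,|\,a$ this follows by completing the square. For $b\nmid a$ the shift
$n\mapsto n+r/b$ multiplies the sum by $\zeta^{ar/b}\neq1$, so the sum is zero.
Finally, $g_B=\leg{u}{r/b}g_b$ and $\leg ur\leg{u}{r/b}=\leg ub$. This turns
(\ref{e:tF}) into~(\ref{e:main}). $\Box$

The sign $\leg ub$ in~(\ref{e:main}) can also be read from the Ohtsuki series.

\begin{lemma}
\label{l:sign}
Let $H_K$ be cyclic of order $b>1$ and put $m=(K-1)/2$. Then
$b^m\lambda_m(M)\in\Z_K$ and
\[
(m+1)!\;b^m\lambda_m(M)\equiv\leg{-u}{K}\pmod K .
\]
\end{lemma}

\pr{Lemma}{l:sign}
The derivation $\partial=t\,d/dt$ annihilates $R$ modulo $K$, and it multiplies
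$q^c$ by $bc$. For $c\in C$ we have $bc\equiv-uy^2$ modulo $K$, hence
$(bc)^{m+1}\equiv\leg{-u}{K}bc$. So~(\ref{e:dec}) gives
$\partial^{m+1}\Phi_M\equiv\leg{-u}{K}\partial\Phi_M$. At $t=1$ we have
$\partial\Phi_M=1$. Now put $t=e^s$, so that
\[
\Phi_M=\sum_{n\geq0}b^n\lambda_n\left(\frac{e^{bs}-1}{b}\right)^{n+1},
\qquad \frac{e^{bs}-1}{b}\equiv s\pmod K .
\]
For $j\leq m+1<K$, the coefficient of $s^j$ on the left is the $K$-adic integer
$\partial^j\Phi_M(1)/j!$. By induction on $j$, the number $b^{j-1}\lambda_{j-1}$
is integral and congruent to that coefficient. Take $j=m+1$. $\Box$

\pr{Corollary}{c1}
Suppose that $K$ is odd and $K^2\nmid d$. By Theorem~\ref{t1} and
Lemma~\ref{l:sign}, $K$ divides $d$ exactly when
$\lambda_{(K-1)/2}\notin\Z_K$, and in this case $\lambda_{(K-1)/2}$ determines
the linking form on $H_K$. So under~(\ref{e:hyp}) the series $Z_M$ determines
$b$, $\leg ub$ and $\Psi_\zeta(0)$. This proves the last assertion.

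If $d$ is squarefree, then~(\ref{e:main}) at $r=3$, where $\tau_M=1$, shows that
$Z_M$ determines $d$. It then determines the whole linking form, since there is
only one form on a group of order $2$. It also determines $\tau_M(\zeta)$ for
all odd $r$, and these values determine $I_M$ by~\cite{BBL}. $\Box$

There is a summation formula for cyclic $H_K$ of any order, if we allow more
series than $\Phi_M$. For $\omega^b=1$ put
\[
\Phi^{(\omega)}(t)=\cL_B\bigl(F(\omega x,q)\bigr).
\]
By Lemma~\ref{l:cont} this is an element of $\Z_K[\omega][[t-1]]$, and
$\Phi^{(1)}=\Phi_M$. We comment on its meaning in Section~\ref{s7}.

\begin{proposition}
\label{p1}
Let $H_K$ be cyclic, let $\zeta$ have order $r=K^s>1$ and let $\xi^b=\zeta$.
Then
\begin{equation}
\tau_M(\zeta)=\leg{ud/b}{r}
\frac{\sum_{a\bmod br}\xi^{ua^2}}{d\,g_1\,(\zeta-1)}
\sum_{j\bmod b}\xi^{-ur^2j^2}\,\Phi^{(\xi^{2rj})}(\xi).
\label{e:wit}
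\end{equation}
\end{proposition}

\pr{Proposition}{p1}
The order of $\xi$ is $br$. Completing the square twice, we find
\[
\xi^{a^2/u}\sum_{n\bmod r}\zeta^{Bn^2/4+an}
=\sum_{\substack{y\bmod br\\ y\equiv a\bmod b}}\xi^{y^2/u}
=\frac1b\sum_{y\bmod br}\xi^{uy^2}\sum_{j\bmod b}\xi^{-ur^2j^2}\xi^{2rja}.
\]
The number $\xi^{2rja}\xi^{-a^2/u}$ is the value of $\cL_B((\xi^{2rj}x)^a)$ at
$t=\xi$. Apply this identity to each term of~(\ref{e:tF}). $\Box$

\section{Surgery on a Knot}
\label{s4}

In this section we prove Theorem~\ref{t3}. Let $S=R[[z]]$. This is the ring of
series in $R[[x-1]]$ which are invariant under $x\mapsto x^{-1}$. For a knot
$\kappa\subset S^3$, eq.~(\ref{e:hab}) presents the colored Jones polynomial
divided by $[n]$ as an element $V_\kappa\in1+\sigma_1S$. For an integer homology
sphere $\Sigma$, eq.~(\ref{e:oht}) with framings $\pm1$ gives
$Z_\Sigma\in1+(q^3-1)R$, because $q^3-1$ divides $D_k$ for $k\geq1$.

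\begin{lemma}
\label{l:dense}
Let $K$ be odd and let $I=(\sigma_1,q^3-1)\subset S$. The products
$V_\kappa Z_\Sigma$ are dense in $1+I$.
\end{lemma}

\pr{Lemma}{l:dense}
Both invariants are multiplicative under connected sums. So the closures of
$\{V_\kappa\}$ and $\{Z_\Sigma\}$ are closed submonoids of pro-$K$ groups. Hence
they are subgroups, and they are stable under powers with exponents in $\Z_K$.

We use the standard realization of diagrams by claspers. For every connected
Jacobi diagram $\Gamma$ of degree at least $2$ on a circle, there is a knot whose
Kontsevich integral, divided by that of the unknot, is $1\pm\Gamma$ plus terms
of higher degree~\cite{Hc},\cite{CT}. For every connected trivalent graph
$\Gamma$ there is an integer homology sphere whose LMO invariant has the same
form~\cite{Hc},\cite{Lu},\cite{Ma}. The $sl_2$ weight system turns these
invariants into $V_\kappa$ and $Z_\Sigma$ (see~\cite{KLO} for the latter). Up to
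signs, the weight of the theta graph is $12\hbar$, the weight of a wheel with
$2i$ legs is $\hbar^{2i}$ times a polynomial in the color with the leading term
$2n^{2i}$, and replacing a vertex by a triangle multiplies the weight by
$2\hbar$.

Give $h$ degree $1$ and $z$ degree $2$. To the leading order, $h^jz^i$ is
$\hbar^{j+2i}n^{2i}$. A wheel with $2i$ legs and $j$ inserted triangles therefore
gives a knot for which the lowest homogeneous part of $V_\kappa-1$ is
\[
\pm2^{j+1}h^jz^i+(\text{terms of the same degree with smaller powers of }z).
\]
These polynomials are divisible by $z-h^2$, the lowest part of $\sigma_1$. For a
fixed $m=j+2i$ and $1\leq i\leq m/2$ they are triangular with unit leading
coefficients, so they form a basis of the degree $m$ part of
$(z-h^2)\Z_K[h,z]$. Successive approximation in $m$ shows that the closure of
$\{V_\kappa\}$ is $1+\sigma_1S$.

In the same way, theta graphs with inserted triangles give
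$Z_\Sigma=1\pm6\cdot2^mh^m+\cdots$ for all $m\geq1$. The leading coefficient of
an element of $(q^3-1)R$ lies in $3\Z_K$. So the closure of $\{Z_\Sigma\}$ is
$1+(q^3-1)R$. The product of the two closures is $1+I$, because
$S/\sigma_1S=R$. $\Box$

For the rest of this section $B=b/u$. By Lemma~\ref{l:cont}, $\cL_B$ is a
continuous $R$-linear map $S\to\cM$.

\begin{lemma}
\label{l:im}
If $b>1$, then $\cL_B(zS)$ consists of all elements of $\cM$ which vanish at
$t=1$. For $G(x,q)\in S$ we have
$\cL_B(zG)=-2u\,G(1,1)\,(t-1)+O((t-1)^2)$.
\end{lemma}

\pr{Lemma}{l:im}
The second statement holds because $\cL_B(z)=2(t^{-u}-1)$, while $\cL_B(z^j)$
vanishes at $t=1$ to order at least $j$, as in Lemma~\ref{l:div}(c). The module
$\cL_B(zS)$ contains $q^{-a^2/B}-1$ for every integer $a$. The difference of
these elements for $a=b+1$ and $a=1$ is $hq^{-1/B}$ times a unit of $R$. So the
module also contains $h$. The elements $h$ and $q^{-a^2/B}-1$ generate the
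kernel of the evaluation of $\cM$ at $t=1$. $\Box$

\pr{Theorem}{t3}
Write the given form as $(-u/b)\oplus\ell$. Every linking form is realized by a
RHS~\cite{KK}, so we can choose $M_1$ with the form $\ell$. Then $Z_{M_1}$ is a
unit of $R$. Consider the manifolds
\[
M=S^3_{b/u}(\kappa)\,\#\,\Sigma\,\#\,M_1 ,
\]
all of which have the given linking form. Put
$W=(x^{1/2}-x^{-1/2})(x^{1/2u}-x^{-1/2u})$. It is $z$ times a unit of $S$. The
rational surgery formula (\cite[Section 3]{Ro1}, see also~\cite{BL}) reads
\[
Z_{S^3_{b/u}(\kappa)}=Z_{U_{b/u}}\,\frac{\cL_B(WV_\kappa)}{\cL_B(W)} .
\]
A direct calculation gives
$\cL_B(W)=-2q^{-(u+1/u)/4b}(t^{1/2}-t^{-1/2})$. By~(\ref{e:lens}) and Dedekind
reciprocity,
\[
\frac{hZ_{U_{b/u}}}{b}=-\frac12\,q^\gamma\cL_B(W),\qquad
\gamma=\frac54+3s(b,u)-\frac{b}{4u}\in\Z_K .
\]
Therefore $\Phi_M=\cL_B(zG_0V_\kappa Z_\Sigma)$ with a fixed unit $G_0\in S$. In
view of Lemma~\ref{l:dense}, it is enough to find $G\in G_0(1+I)=G_0+I$ such
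that $\cL_B(zG)=hZ/b$.

Lemma~\ref{l:im} provides a solution $G\in S$. It satisfies $G(1,1)=G_0(1,1)$,
since $Z$ and $Z_M$ both have constant term $1$. If $K\geq5$, then $I=(z,h)$ and
we are done.

Let $K=3$ and let $\omega$ be a primitive cube root of unity. Now $I$ consists
of the series which vanish at $(x,q)=(1,1)$ and at $(\omega,\omega)$. So we also
need $G(\omega,\omega)=G_0(\omega,\omega)$. If $b=3$, then the component
$\Phi_0$ of $\cL_B(zG)$ has the value
\[
\Phi_0(\omega)=\frac13\sum_{x^3=1}(zG)(x,\omega)=-2G(\omega,\omega).
\]
The extra hypothesis of the theorem says that this value is the same for $G$ as
for $G_0$, and we are done.

If $b\geq9$, we correct $G$ by an element of the kernel. For integers $a,a'$
such that $(a^2-a'^2)/b$ is a unit of $\Z_3$, the element
\[
x^a+x^{-a}-q^{(a'^2-a^2)/B}(x^{a'}+x^{-a'})\in S
\]
is annihilated by $\cL_B$. Multiply it by a unit of $R$ so that its value at
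$x=1$ is $h$. Let $E_1$ be this element for $(a,a')=((b+9)/6,(b-9)/6)$, and let
$E_2$ be this element for $(a,a')=(b+1,1)$. The exponents in $E_1$ are divisible
by $3$ and those in $E_2$ are not. Hence $E_1=h$ and $E_2=-h/2$ at $x=\omega$.
We can write $E_1-E_2=zG'$, and then
\[
\cL_B(zG')=0,\qquad G'(\omega,\omega)=(1-\omega)/2 .
\]
Also $G'(1,1)=0$ by Lemma~\ref{l:im}. The value of $G-G_0$ at $(\omega,\omega)$
is divisible by $1-\omega$, because $G-G_0$ vanishes at $(1,1)$. So we can
cancel it by adding to $G$ an element of $R\,G'$. $\Box$

\section{Seifert Rational Homology Spheres}
\label{s5}

Let $X=X(p_1/q_1,\dots,p_N/q_N)$ and $P=p_1\cdots p_N$. The group $H_1(X,\Z)$
has generators $e_0,\dots,e_N$ and relations $p_je_j+q_je_0=0$,
$e_1+\dots+e_N=0$. Let $\nu$ be the number of the $p_j$ which are divisible by
$K$. The dimension of $H_1(X,\Z/K\Z)$ is $\nu-1$ for $\nu\geq1$, and it is at
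most $1$ for $\nu=0$. So $H_K$ is cyclic exactly when $\nu\leq2$.

Rozansky's formula for the perturbative invariant~\cite[Proposition 2.1]{Ro1}
can be written as
\begin{equation}
hZ_X=\alpha\,q^\gamma\sum_{m\geq0}\frac{(c\hbar)^m}{m!}
\left(y\frac{d}{dy}\right)^{2m}g(y)\bigg|_{y=1},\qquad
g(y)=\frac{\prod_{j=1}^N(y^{P/p_j}-y^{-P/p_j})}{(y^P-y^{-P})^{N-2}},
\label{e:seif}
\end{equation}
with rational $\alpha\neq0$, $c\neq0$ and $\gamma$. The function $g$ is regular
at $y=1$ and $g(1/y)=g(y)$. The following lemma shows that the poles of $g$
obstruct convergence.

\begin{lemma}
\label{l:pole}
Let $g\in\Q(y)$ be regular at $1$ and satisfy $g(1/y)=g(y)$. Suppose that
$f\in\Q_K[[t-1]]$ converges for $|t-1|_K<1$, and that for some $c\in\Q^\times$
\[
\left(t\frac{d}{dt}\right)^mf\,\bigg|_{t=1}
=c^m\left(y\frac{d}{dy}\right)^{2m}g\,\bigg|_{y=1}\qquad\text{for all }m\geq0 .
\]
Then $g$ has no pole at a root of unity of $K$-power order.
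\end{lemma}

\pr{Lemma}{l:pole}
For a polynomial $\varphi(n)$ put
$\langle g,\varphi\rangle=\varphi(y\,d/dy)g|_{y=1}$, and define
$\langle f,\varphi\rangle$ in the same way. If $T$ is the shift
$T\varphi(n)=\varphi(n+1)$, then $\langle y^a,\varphi\rangle=\varphi(a)$ and
$\langle yg,\varphi\rangle=\langle g,T\varphi\rangle$. Odd polynomials pair to
zero with $g$. So the hypothesis means that
\begin{equation}
\langle g,\varphi\rangle=\langle f,\psi\rangle,\qquad\text{where}\quad
\psi(cn^2)=\tfrac12\bigl(\varphi(n)+\varphi(-n)\bigr).
\label{e:pair}
\end{equation}

For a compact set $Y\subset\C_K$, let $Y_\delta\subset\C_K$ be the union of the
closed discs of radius $\delta$ with centers in $Y$. If $f=\sum f_j(t-1)^j$, then
$\langle f,\psi\rangle=\sum f_j\,((T-1)^j\psi)(0)$. By Amice's theorem on Mahler
coefficients~\cite{Am}, for every $\delta>0$ there are $A$ and $\rho<1$ such that
$|((T-1)^j\psi)(0)|\leq A\rho^j\sup_{(\Z_K)_\delta}|\psi|$. Since $f$ converges
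in the open unit disc, $\langle f,\psi\rangle$ is continuous in $\psi$ for each
of these supremum norms.

Take a finite extension of $\Q_K$ which contains the square roots of all
elements of $\Q_K$. Let $Y$ be a ball around $0$ in this extension, containing
$1$ and all $n_0$ with $cn_0^2\in\Z_K$. If $|cn^2-cn_0^2|\leq|c|\delta^2$, then
$n$ is within $\delta$ of $n_0$ or of $-n_0$. So~(\ref{e:pair}) shows that, for
every $\delta>0$, the pairing $\langle g,\varphi\rangle$ is continuous in
$\varphi$ for the supremum norm on $Y_\delta$.

Suppose that $g$ has a pole at a root of unity $\omega$ of $K$-power order.
Write $g=G/D$ with polynomials $G,D$ such that $D(\omega)=0$ and
$G(\omega)\neq0$. The character $n\mapsto\omega^n$ of $\Z_K$ extends to a
locally constant character $\chi$ of the compact additive group $Y$. For a small
$\delta$ it extends further to $Y_\delta$, as a constant on each of the finitely
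many disjoint discs. Polynomials are dense among the analytic functions on a
finite disjoint union of closed discs (the non-archimedean Runge
theorem~\cite{FP}). So there are polynomials $\varphi_k$ which converge to
$\chi$ uniformly on $Y_\delta$. Then $D(T)\varphi_k\to D(\omega)\chi=0$
uniformly on $Y_\delta$, whereas
\[
\langle g,D(T)\varphi_k\rangle=\langle G,\varphi_k\rangle\longrightarrow
G(\omega)\neq0 .
\]
This contradicts continuity. $\Box$

\pr{Theorem}{t4}
(a) If $H_K$ is cyclic, apply Theorem~\ref{t1}. Conversely, suppose that $hZ_X$
converges in the open unit disc as a series in $t-1$, where $t=q^{1/b'}$. This
remains true when $b'$ is increased, so we may assume that $b'\gamma\in\Z_K$.
By~(\ref{e:seif}), the series $f=\alpha^{-1}q^{-\gamma}hZ_X$ then satisfies the
hypothesis of Lemma~\ref{l:pole}, with the constant $b'c$. Let $\omega$ be a
root of unity whose order is the largest power of $K$ dividing $P$. The $j$-th
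factor in the numerator of $g$ vanishes at $\omega$ exactly when $K\nmid p_j$.
So the order of $g$ at $\omega$ is $(N-\nu)-(N-2)=2-\nu$, and the lemma gives
$\nu\leq2$.

(b) Let $K\,|\,r$, $K^2\,|\,d$ and $K\geq5$. For $a=1,2$ put
\[
M_a=U_{K/a}\,\#\,U_{-K/a}\,\#\,U_{d/K^2}.
\]
The Dedekind sums of the first two summands cancel in~(\ref{e:lens}), so
$Z_{M_1}=Z_{M_2}$. These two summands carry the hyperbolic linking form for both
values of $a$. It is known~\cite{LL},\cite{BBL} that $\tau_{U_{p/a}}(\zeta)=0$
unless $a\equiv\pm1$ modulo $\gcd(p,r)$, and that
$\tau_{U_{\pm p}}(\zeta)\neq0$. Hence $\tau_{M_1}(\zeta)\neq0$ and
$\tau_{M_2}(\zeta)=0$. $\Box$

Part~(b) is elementary and serves only to show that~(\ref{e:hyp}) is needed.
Coincidences of perturbative invariants of lens spaces were pointed out by
D.~Bar-Natan and Lawrence~\cite{BNL}.

\section{A Numerical Example}
\label{s6}

Let $M$ be the $5$-surgery on the figure-eight knot and let $K=5$. Then
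$d=b=B=5$ and $u=1$. For this knot $V_\kappa=\sum_k\sigma_k$, so
$F=-\frac12\sum_kP_k$ by~(\ref{e:deff}). Eq.~(\ref{e:ZF}) gives
\[
Z_M=1-\frac95\,h+\frac{86}{25}\,h^2+\cdots,\qquad
\Phi_M=v-7v^2+52v^3-372v^4+\cdots,
\]
where $v=q^{1/5}-1$. The denominators have disappeared, as Theorem~\ref{t1}
requires. Also $3!\cdot25\lambda_2=516\equiv1\pmod5$, in agreement with
Lemma~\ref{l:sign}.

The average of $v^n$ over the five values of $q^{1/5}$ is $(-1)^n$ for
$n\leq4$, and it belongs to the ideal $(5,h)$ for $n\geq5$. So the four
coefficients above give
\begin{equation}
\Phi_0\equiv-1-7-52-372\equiv3\pmod{(5,h)} .
\label{e:num}
\end{equation}
On the other hand, the finite surgery sum at $\zeta=e^{2\pi i/5}$ gives
$\tau_M(\zeta)=\sqrt5\,(\zeta+\zeta^{-1})/(1-\zeta)$. By~(\ref{e:main}) this
means that $\Phi_0(\zeta)=-\zeta-\zeta^{-1}$, which is indeed congruent to $3$
modulo $\zeta-1$.

The components $\Phi_c$ carry classical information at $q=1$. For any knot
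$V_\kappa(x,1)=1/\Delta_\kappa(x)$, where $\Delta_\kappa$ is the Alexander
polynomial~\cite{BG}. Consider a $B$-surgery with $B=Ku>0$ and $K\nmid u$. The
numbers $\Phi_c(1)$ are then the sums of the coefficients at $x^{\pm a}$ of
$-uz/2\Delta_\kappa$ modulo $x^K-1$. Hence the Ohtsuki series of this single
surgery determines $\Delta_\kappa(e^{2\pi i/K})$. In our example
$\Delta_\kappa=1-z$ and
\[
\Phi_0(1)=-\frac1{10}\sum_{x^5=1}\frac{z}{1-z}=\frac3{11},
\]
which again agrees with~(\ref{e:num}).

\section{Discussion}
\label{s7}

The path integral predicts that the WRT invariant is asymptotically a sum of
contributions of flat connections. Rozansky~\cite{Ro1} interpreted Lawrence's
conjecture as the statement that the trivial connection alone produces the whole
$SO(3)$ invariant when its series is summed $K$-adically. When $K\,|\,d$, there
are other abelian flat connections whose holonomies are congruent to $1$ at $K$,
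namely those of $K$-power order. Eq.~(\ref{e:wit}) has the shape of an exact
stationary phase formula over these connections. For $\xi=e^{2\pi i/br}$ the
factor $\xi^{-ur^2j^2}=e^{-2\pi iruj^2/b}$ is the classical exponential, and
$\Phi^{(\omega)}$ is the Gaussian integral of the surgery formula centered at
$x=\omega$. For $b=K$ the exponent $-a^2/B$ modulo $\Z_K$ determines $\pm a$
modulo $K$. Therefore all the series $\Phi^{(\omega)}$ are linear combinations
of the terms of~(\ref{e:dec}). This explains why the Ohtsuki series is
sufficient in that case. The decomposition~(\ref{e:dec}) resembles the
decomposition into homological blocks of~\cite{GPPV}, with $K$-adic series in
$q-1$ in place of $q$-series.

Several questions are not settled here. For $b>K$ we have not shown that the
individual series $\Phi^{(\omega)}$, $\omega\neq1$, are independent of the
surgery presentation. We have not treated $K=2$. Theorem~\ref{t4}(b) leaves open
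the pairs $(r,d)$ with $r>3$ for which~(\ref{e:hyp}) fails only at $K=3$.
Finally, we have no analog of Theorem~\ref{t3} for non-cyclic $H_K$, where
Theorem~\ref{t4}(a) shows that no re-expansion of our kind need converge.

\end{document}
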